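\documentclass[aps,prd,preprint,a4paper,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Comb-shaped black hole shadows and the Maxwell construction without a Carter constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A black hole shadow acquires a cusp when its edge passes from one branch of unstable fundamental photon orbits to another.
The cusp is located by a Maxwell construction that matches Carter constants, and it has come to be regarded as universal.
We prove that it is generically destroyed once the Carter constant is lost.
For a stationary axisymmetric layer of matter between two separable regions, at arbitrary spin, the exact Maxwell construction is the equality of two phase-space areas.
Where it holds, either the invariant manifolds of the two orbits coincide, or the edge is a comb of infinitely many dark and bright stripes, which has infinite length and is not locally connected.
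An edge of infinite length occurs for an open and dense set of perturbations.
We then treat the minimal model for a cusp, a slowly rotating Kerr black hole inside a thin shell, and realize it by smooth spacetimes that obey the dominant energy condition.
Its cusp turns into a comb for every admissible mass ratio.
The width of the comb is linear in the spin, and both the width and the limiting shape are obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Light that passes close to a black hole is either captured or deflected back to infinity.
The line that divides these two fates on the observer's sky is the edge of the shadow.
It is governed by unstable bound null geodesics, the fundamental photon orbits (FPOs)~\cite{CHR}.
In the Kerr spacetime they form a single branch, and the edge is a smooth curve.

With two competing branches, the edge may switch from one to the other at a cusp.
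This was found numerically for black holes with Proca hair~\cite{CHR}, and then in the separable Konoplya-Zhidenko metric~\cite{WCJ}.
Qian, Chen, Shao, Wang, and Yue~\cite{Qian} reduced the effect to a slowly rotating Kerr black hole inside a thin shell of dark matter.
They located the cusp by a Maxwell construction, which equates the angular momenta and the Carter constants of two FPOs.
They also argued that the construction applies to any axisymmetric, asymptotically Kerr metric, and that terms quadratic in the spin do not affect it.

The subject has since advanced in several directions.
Li {\it et al.}~\cite{Li} obtained the transmission law at the shell to first order in the spin, including the jump of the photon energy.
They remarked that the Carter constant might also jump at higher order.
Shen {\it et al.}~\cite{Shen} found cusps at finite spin in a separable model of a continuous halo.
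Wei {\it et al.}~\cite{Wei} and Cheng and Yang~\cite{Cheng} attached to the cusp a topological charge, an equal-area law, and a critical exponent.
Ref.~\cite{Wei} proposes that these hold in all non-Kerr spacetimes with stable FPOs.

All these analytic treatments rely on a conserved Carter constant, which a general distribution of matter does not provide.
It is known, mostly from numerical work, that nonintegrable spacetimes can have self-similar shadows organized by the invariant manifolds of FPOs~\cite{Shipley,Grover,Kostaros,Berens}.
To our knowledge, it has not been determined what replaces the Maxwell construction in that case, or whether the cusp survives.

The present study answers both questions.
The Maxwell construction has an exact form that needs no Carter constant in the matter (Theorem~\ref{th1}).
However, the point that it selects is generically not a cusp (Theorems~\ref{th2} and~\ref{th3}).
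This happens already in the model of Ref.~\cite{Qian}, when its junction condition is solved to second order (Theorem~\ref{th4}).
Our tools come from Hamiltonian transport theory: area preservation and overlapping tubes of trajectories~\cite{MMP,DeLeon}, and the Melnikov integral~\cite{Melnikov}.
What is new is their consequence for the cusp, and the explicit solution for the shell.

Section~\ref{sec2} sets up the model, and Sec.~\ref{sec3} contains the general theorems.
The thin shell is treated in Sec.~\ref{sec4}, and Sec.~\ref{sec5} discusses the scope of the results.
The junction condition and the jump of the Carter constant are worked out in the appendices.

\section{A black hole inside a layer of matter}\label{sec2}

We consider smooth black hole exteriors that are stationary, axisymmetric, and invariant under $(t,\varphi)\to(-t,-\varphi)$ and under $\theta\to\pi-\theta$.
We set the photon energy at infinity to $1$ and denote the axial angular momentum by $\eta$.
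Light rays are the orbits with $H=0$ of
\begin{equation}
H=\tfrac12\left[g^{ij}p_ip_j+U(r,\theta;\eta)\right],\qquad i,j\in\{r,\theta\}.
\end{equation}
Since $H$ is even in the momenta, a reversed ray is again a ray with the same $\eta$.
We may therefore follow rays from the observer toward the hole.

The exterior consists of an inner region $r\le r_1$, a layer $r_1\le r\le r_2$, and an outer region $r\ge r_2$.
The metric of the layer is arbitrary.
In the inner ($-$) and outer ($+$) regions the motion separates as
\begin{equation}\label{sep}
2\Sigma_\pm H=\Delta_\pm(r)\,p_r^2-W_\pm(r;\eta)+K_\pm,\qquad
K_\pm=p_\theta^2+\left(\frac{\eta}{\sin\theta}-a_\pm E_\pm\sin\theta\right)^2 .
\end{equation}
Here $\Sigma_\pm$ and $\Delta_\pm$ are positive, and $\Delta_+$ and $W_+$ grow like $r^2$.
The natural coordinates of the inner region may be $t_-=\sigma t$ and $\varphi_-=\varphi-\Omega t$, with constant $\sigma$ and $\Omega$, so that
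\begin{equation}\label{energy}
E_+=1,\qquad E_-=(1-\Omega\eta)/\sigma .
\end{equation}
For the Kerr metric, $\Delta=r^2-2Mr+a^2$ and $W=[(r^2+a^2)E-a\eta]^2/\Delta$.
The metrics of Refs.~\cite{WCJ,Shen} also have the form~\eqref{sep}.
In each region the Carter constant $K_\pm$ is conserved, and in the Mino time $\tau$ one has
\begin{equation}\label{mino}
d\theta/d\tau=p_\theta,\qquad (dr/d\tau)^2=\Delta\,(W-K).
\end{equation}
An observer at infinity with inclination $\theta_0$ uses the celestial coordinates $\alpha=-\eta/\sin\theta_0$ and $\beta=p_\theta$.
Hence $K_+=\beta^2+(\alpha+a_+\sin\theta_0)^2$.
The shadow is the set of points $(\alpha,\beta)$ whose rays reach the horizon, and the edge is its boundary.

We work on an interval of $\eta$ that does not contain zero, and we make three assumptions there.
\begin{itemize}
\item[(H1)] Each region contains an unstable, nonequatorial FPO.
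Precisely, $W_\pm$ has a nondegenerate interior minimum $K_\pm^c(\eta)>(\eta-a_\pm E_\pm)^2$, and is bounded below by a larger value outside any neighborhood of that minimum.
\item[(H2)] A ray that enters the layer at $r_2$ with $K_+\le K_+^c$ crosses it with $\dot r<0$.
\item[(H3)] The outer FPO is visible, so that $K_+=K_+^c$ defines an arc $\Gamma$ on the sky with $\beta>0$.
\end{itemize}
The arc with $\beta<0$ is treated in the same way.
Near $\Gamma$ we use the coordinates $\eta$ and $d=K_+^c-K_+$.

At fixed $\eta$, the rays that cross $r=r_2$ or $r=r_1$ in a given sense are labeled by $(\theta,p_\theta)$.
The potential in $K_\pm$ is a convex function of $\sin^2\theta$ that diverges at the poles.
By (H1), the sets
\begin{equation}
\mathcal D_\pm=\{(\theta,p_\theta):K_\pm<K_\pm^c\}
\end{equation}
are therefore discs containing the equatorial point $(\pi/2,0)$, bounded by smooth curves $C_\pm$.
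Ingoing rays in $\mathcal D_-$ are captured, and outgoing rays in $\mathcal D_+$ escape.
The curves $C_\pm$ are sections of the invariant manifolds of the two FPOs.

By (H2), the layer defines a map $T$ from a neighborhood of $\overline{\mathcal D}_+$ at $r_2$ to the section at $r_1$.
With $r$ as the time, $T$ is the flow of the Hamiltonian $-p_r$, and so it is an area-preserving embedding.
Let $\psi$ be the angle variable of the polar motion, which advances in $\tau$ at the constant rate $\omega_\theta$.
We label the points of $C_+$ by $\psi$ and define the splitting function
\begin{equation}\label{split}
D(\psi,\eta)=K_-\big(T(\psi)\big)-K_-^c(\eta).
\end{equation}
A ray that has just left the outer FPO passes the inner one if $D<0$, and is turned back if $D$ is small and positive.
The equatorial reflection acts as $\psi\to\psi+\pi$, so the fate of a ray has period $\pi$ in $\psi$.

We need the familiar logarithmic winding of nearly critical rays~\cite{GL}.

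\begin{lemma}\label{lem}
(a) As $d\to0^+$, the ray from the point $(\eta,d)$ of the sky reaches $r_2$ with the phase
\begin{equation}\label{phase}
\psi=\psi_0(\eta)+\nu(\eta)\ln(1/d)+o(1),\qquad \nu=\omega_\theta/\lambda,\qquad \lambda^2=\tfrac12\Delta_+W_+'' ,
\end{equation}
where $\omega_\theta$ and $\lambda$ refer to the outer FPO.
The function $\psi_0$ is continuous, and the error is locally uniform in $\eta$ and in any parameters on which the metric depends smoothly.

(b) An ingoing ray at $r_1$ with $K_--K_-^c$ small and positive returns to $r_1$.
The phase that it gains is continuous in $K_-$ and tends to infinity as $K_-\to K_-^c$.
\end{lemma}

\begin{proof}
Near the minimum write $W-K^c=u^2$ and $dr/\sqrt\Delta=j(u)\,du$.
Then $j$ is smooth and $j(0)=1/\lambda$.
By Eq.~\eqref{mino}, the time spent in $|u|\le u_0$ is
\[
\int_{-u_0}^{u_0}\frac{j\,du}{\sqrt{u^2+d}}
=\frac1\lambda\ln\frac{4u_0^2}{d}+\int_{-u_0}^{u_0}\frac{j(u)-j(0)}{|u|}\,du+o(1).
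\]
The rest of the ray takes a finite time that is continuous at $d=0$.
Multiplying by $\omega_\theta$, which varies only by $O(d)$, gives (a).
In (b), put $d'=K_--K_-^c$.
The turning point is simple, and the time spent near it is $2\int_{\sqrt{d'}}^{u_0}j\,du/\sqrt{u^2-d'}$, which is continuous and diverges as $d'\to0$.
\end{proof}

\section{The Maxwell construction and the fate of the cusp}\label{sec3}

The Carter constants of the two regions cannot be compared ray by ray, but the areas
\begin{equation}
A_\pm(\eta)=\oint_{C_\pm}p_\theta\,d\theta
\end{equation}
of the two discs can.
We define a Maxwell point by
\begin{equation}\label{maxwell}
A_+(\eta_c)=A_-(\eta_c).
\end{equation}
This condition involves the layer only through $\sigma$ and $\Omega$.
If the whole metric is separable, then $K_+=K_-$ and the area increases with $K$.
Equation~\eqref{maxwell} then reduces to the matching of Carter constants used in Ref.~\cite{Qian}.

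\begin{theorem}\label{th1}
If $D(\cdot,\eta)\le0$, then $A_+\le A_-$, and if $D(\cdot,\eta)\ge0$, then $A_+\ge A_-$.
In both cases equality holds only if $D(\cdot,\eta)\equiv0$.
Hence at a Maxwell point either $T(C_+)=C_-$, or $D$ takes both signs.
\end{theorem}

\begin{proof}
If $D\le0$, the Jordan curve $T(C_+)$ lies in $\overline{\mathcal D}_-$, so that $T(\mathcal D_+)\subset\mathcal D_-$.
If $D\ge0$, the connected set $\mathcal D_-$ does not meet $T(C_+)$.
It contains the equatorial point, which belongs to $\mathcal D_+$ and is fixed by $T$.
Thus $\mathcal D_-\subset T(\mathcal D_+)$.
Now $T(\mathcal D_+)$ has the area $A_+$, and two nested smooth discs of equal area coincide.
\end{proof}

Where $D<0$ for all $\psi$, every ray with $d>0$ is captured, and $\Gamma$ is the edge.
Where $D>0$ for all $\psi$, the rays just inside $\Gamma$ fail to pass the inner FPO at their first attempt.
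By Theorem~\ref{th1}, any change from the one regime to the other passes through a Maxwell point.
Separable metrics realize the first alternative of the theorem, and the second has the following consequence.

\begin{theorem}\label{th2}
Suppose that $D(\cdot,\eta_*)$ takes both signs, and let $P$ be the point of $\Gamma$ with $\eta=\eta_*$.
Then there are positive continuous functions $c_{\rm dark}$ and $c_{\rm bright}$, on an interval around $\eta_*$, such that for all large integers $m$ the arcs
\begin{equation}\label{arcs}
d=c_{\rm dark}(\eta)\,e^{-m\pi/\nu(\eta)},\qquad d=c_{\rm bright}(\eta)\,e^{-m\pi/\nu(\eta)}
\end{equation}
consist of captured and of escaping rays, respectively.
The edge contains $P$, is not locally connected at $P$, and has infinite length in every neighborhood of $P$.
\end{theorem}

We call this structure a comb.

\begin{proof}
Fix $\eta=\eta_*$.
Any point $\psi_{\rm dark}$ of $C_+$ with $D<0$ is captured.
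We first show that $C_+$ also contains an escaping point.

The connected set $T(\mathcal D_+)$ has points on both sides of $C_-$, and so it contains an open arc of $C_-$.
Let $\varrho(\theta,p_\theta)=(\theta,-p_\theta)$, which preserves $C_\pm$ and $\mathcal D_\pm$.
By reversal, an outgoing ray at $r_1$ that lies in the open set $\varrho T(\mathcal D_+)$ arrives at $r_2$ in $\mathcal D_+$ and escapes.
This open set also contains an arc of $C_-$.

Now take an interval of $\psi$ on which $D>0$, with $D=0$ at one end.
The rays near that end are turned back by the inner FPO.
As the end is approached, their value of $K_-$ tends to $K_-^c$, and by Lemma~\ref{lem}(b) their phase on return tends continuously to infinity.
They therefore accumulate on every point of $C_-$.
One of them, $\psi_{\rm bright}$, returns in $\varrho T(\mathcal D_+)$ and escapes.

Both fates are decided by strict inequalities after finitely many transverse crossings.
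They thus persist when $(\psi,K_+,\eta)$ is slightly changed.
Put $c_{\rm dark}=\exp[(\psi_0-\psi_{\rm dark})/\nu]$, and define $c_{\rm bright}$ likewise.
By Lemma~\ref{lem}(a), the rays of the arcs~\eqref{arcs} reach $r_2$ with $K_+\to K_+^c$ and with phases tending to $\psi_{\rm dark}$ and $\psi_{\rm bright}$ modulo $\pi$, uniformly in $\eta$.
This proves the first claim, and shows that the arcs do not meet the edge.

The two families of arcs alternate and accumulate on $\Gamma$.
Each line $\eta={\rm const}$ in the interval contains a point of the edge between any two consecutive arcs.
On the line $\eta=\eta_*$ these points converge to $P$, and within a small box around $P$ the arcs separate them from $P$.
So the edge is not locally connected at $P$.
Finally, a set of finite length meets almost every line $\eta={\rm const}$ in finitely many points, and hence the length is infinite.
\end{proof}

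It remains to decide which alternative is typical.
We now allow perturbations that also spoil the separability of the inner and outer regions.
Let $\mathcal G$ be the space of smooth metrics, with the symmetries of Sec.~\ref{sec2}, that agree with a given metric $g_0$ outside a fixed compact range of $r$.
This range contains the layer and lies outside the horizon, and is otherwise arbitrary.
We give $\mathcal G$ the $C^\infty$ topology.

\begin{theorem}\label{th3}
Let $g_0$ satisfy (H1)--(H3), and let $A_+-A_-$ change sign at $\eta_c$.
Let $V$ be any neighborhood of the corresponding point of $\Gamma$.
Then $g_0$ has a neighborhood $\mathcal U\subset\mathcal G$ such that, for an open and dense set of metrics in $\mathcal U$, the edge has infinite length in $V$.
\end{theorem}

\begin{proof}
At fixed $\eta$, the two FPOs of $g_0$ are hyperbolic periodic orbits on $H=0$ with positive multipliers.
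Such orbits persist under perturbation, and compact pieces of their stable and unstable manifolds vary continuously in the $C^1$ sense~\cite{Palis}.
Take $\eta$ in a short interval around $\eta_c$, and $g$ close to $g_0$.
The unstable manifold of the outer FPO then cuts $r=r_2$ in a curve $\tilde C_+$ close to $C_+$.
The stable manifold of the inner FPO cuts $r=r_1$ in a curve $\tilde C_-$ close to $C_-$.
These curves depend only on the metric outside the layer.

Ingoing rays inside $\tilde C_-$ are still captured, and outgoing rays inside $\varrho\tilde C_+$ still escape.
Near the curves this follows from the local structure of a saddle, and away from them it follows by continuity.
The difference of the enclosed areas still changes sign, and so it vanishes at some $\tilde\eta$.
The proof of Theorem~\ref{th1} applies unchanged.

Let $\mathcal U'$ be the set of metrics in $\mathcal U$ for which $T(\tilde C_+)$ has points on both sides of $\tilde C_-$ for some $\eta$ in the interval.
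This set is open.

To see that it is dense, take $g\notin\mathcal U'$, so that $T(\tilde C_+)=\tilde C_-$ at $\tilde\eta$.
Replace $g^{ij}$ by $(1+\epsilon u)g^{ij}$, where $u(r,\theta)\ge0$ is a reflection-symmetric bump centered at an equatorial point $(r_*,\pi/2)$ of the layer.
The curves $\tilde C_\pm$ and their areas do not change.
The map $T$ is composed with a map ${\rm id}+\epsilon X_{\mathcal M}+O(\epsilon^2)$, where $X_{\mathcal M}$ is the Hamiltonian vector field of the Melnikov integral
\begin{equation}
\mathcal M=\frac12\int_{r_2}^{r_1}u\,g^{ij}p_ip_j\,\frac{dr}{\dot r},
\end{equation}
taken along the unperturbed rays.
The rays from $\tilde C_+$ cross $r=r_*$ in a closed curve around the equatorial point.
One of them passes through the center of the bump and has $\mathcal M>0$.
Another crosses $r=r_*$ away from the equator, and has $\mathcal M=0$ if the bump is small.
Thus $\mathcal M$ is not constant on $\tilde C_+$, and $X_{\mathcal M}$ is somewhere transverse to it.
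For small $\epsilon\ne0$ we get $T(\tilde C_+)\ne\tilde C_-$, while the areas remain equal.
By Theorem~\ref{th1}, the new metric is in $\mathcal U'$.

For $g\in\mathcal U'$, the two curves cross for an open interval of $\eta$.
In place of Lemma~\ref{lem} we use the following fact, which is immediate in the linearizing coordinates of the Hartman-Grobman theorem~\cite{Palis}.
Suppose that an arc ends on the stable manifold of a saddle with positive multipliers, and lies on one side of it.
Then its images accumulate on the whole branch of the unstable manifold on that side.

Apply this first to the inner FPO.
An arc of $T(\tilde C_+)$ that lies outside $\tilde C_-$ and ends on it returns arbitrarily close to every point of $\varrho\tilde C_-$.
As in the proof of Theorem~\ref{th2}, $\tilde C_+$ then contains an escaping point as well as a captured one.
Apply it next to the outer FPO.
The line $\eta={\rm const}$ on the sky crosses the stable manifold transversally at a point of $V$, as it does for $g_0$.
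Its rays on one side of that point accumulate on all of $\tilde C_+$.
Captured and escaping rays therefore both converge to that point, and the line meets the edge infinitely often in $V$.
Since this holds for an interval of $\eta$, the length is infinite.
\end{proof}

Theorem~\ref{th3} covers the cusps of smooth metrics that have the form~\eqref{sep} everywhere, such as that of Refs.~\cite{WCJ,Wei}.
At such a cusp $W$ has two equal minima, whose values cross as $\eta$ varies.
Any two radii between the minima may serve as $r_1$ and $r_2$.
It suffices that the minima are nondegenerate and that the two orbits are neither polar nor equatorial.

\section{The thin dark matter shell}\label{sec4}

A generic statement does not decide a particular model, and so we now turn to the model of Ref.~\cite{Qian}.
Both regions are Kerr, with parameters $(M_\pm,a_\pm)$, and the shell has the radius $R$.
We set $M_-=1$ and $M_+=k>1$, and write
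\begin{equation}
\mu_\pm=\frac{M_\pm}R,\qquad f_\pm=1-2\mu_\pm,\qquad s_\pm=\frac{a_\pm^2}{R^2},\qquad Z=1+k+k^2 .
\end{equation}
Without rotation, continuity of the metric gives $\sigma^2=f_+/f_-$, and $K_\pm^c=27M_\pm^2E_\pm^2$.
The two photon spheres then have equal critical values when
\begin{equation}\label{Rstar}
R=R_*=\frac{2Z}{1+k},\qquad f_+=\frac1Z,\qquad f_-=\frac{k^2}Z,\qquad \sigma=\frac1k .
\end{equation}
One checks that $\mu_-<1/3<\mu_+$, so that the shell lies between the photon spheres.
At slow rotation a Maxwell point requires $R$ to be close to $R_*$.
The critical rays meet the shell at an angle $\zeta>0$, where $\cos^2\zeta=27\mu_+^2f_+=27\mu_-^2f_-$.

The result is expressed through three coefficients, evaluated at $R=R_*$:
\begin{align}
\kappa&=4(27\mu_+^3-1)\,a_++4k(1-27\mu_-^3)\,a_-,\label{kappa}\\
B_1&=c_+s_+-c_-s_-,\qquad c_\pm=1+2\mu_\pm-\frac1{54\mu_\pm^2},\label{B1}\\
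B_2&=\frac{\sin\zeta}{\sqrt{27}\,\mu_+}\left[(1+3k)s_+-(3+k)s_-\right].\label{B2}
\end{align}
Both coefficients in Eq.~\eqref{kappa} are positive.
Thus $\kappa\ne0$ whenever the spins are not opposed and not both zero.

\begin{theorem}\label{th4}
Fix $1<k<2+\sqrt3$ and $\eta_0$ with $0<|\eta_0|<\sqrt{27}\,M_+\sin\theta_0$.
Let $a_\pm=\varepsilon\hat a_\pm$, with fixed $\hat a_\pm$ such that $\kappa\ne0$.
For all small $\varepsilon>0$ there is a smooth spacetime that obeys the dominant energy condition, and is exactly Kerr on both sides of a shell of thickness $2\varepsilon^{5/2}$ and radius $R_*+O(\varepsilon)$.
It satisfies (H1)--(H3) and has a Maxwell point $\eta_c=\eta_0+O(\varepsilon)$.
For $\eta-\eta_c=O(\varepsilon)$,
\begin{equation}\label{Dshell}
D=\kappa(\eta-\eta_c)+D_1\cos(2\psi-\psi_1)+O(\varepsilon^{5/2}),\qquad
D_1=(27M_+^2-\eta_0^2)\sqrt{B_1^2+B_2^2},
\end{equation}
where $\psi_1$ is a constant and $D_1/\varepsilon^2$ is strictly positive.
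Consequently, the edge is a comb for
\begin{equation}\label{width}
|\eta-\eta_c|<w\left[1-O(\varepsilon^{1/2})\right],\qquad w=D_1/|\kappa| .
\end{equation}
\end{theorem}

\begin{proof}
The spacetime is constructed in Appendix~\ref{appA}, for any $R=R_*+O(\varepsilon)$.
It has
\begin{equation}\label{sigOm}
\sigma^2=f_+/f_-+O(\varepsilon^2),\qquad \Omega=2(M_+a_+-\sigma M_-a_-)/R^3 .
\end{equation}
Choose fixed radii with $3M_-<r_1<R_*<r_2<3M_+$.
Conditions (H1)--(H3) hold with a margin for the static shell, and hence for small $\varepsilon$.

Appendix~\ref{appB} shows that a ray with $K_+=K_+^c+O(\varepsilon^2)$ crosses the shell with
\begin{equation}\label{jump}
K_--K_+=2\eta(a_+-a_-E_-)+G_2(\eta)+(27M_+^2-\eta^2)(B_1\cos2\bar\psi-B_2\sin2\bar\psi)+O(\varepsilon^{5/2}).
\end{equation}
Here $G_2$ and its derivative are $O(\varepsilon^2)$, and $\bar\psi=\psi+{\rm const}+O(\varepsilon)$.
Expanding the minimum of the Kerr function $W$ gives $K^c=27M^2E^2-6aE\eta+O(\varepsilon^2)$.
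With Eqs.~\eqref{energy} and~\eqref{sigOm}, the part of $D$ that is independent of the phase becomes
\[
27\left(M_+^2-M_-^2f_-/f_+\right)+\eta\left(54M_+^2\Omega+4ka_--4a_+\right)+O(\varepsilon^2),
\]
and the error has a derivative of the same order.
The coefficient of $\eta$ equals $\kappa+O(\varepsilon^2)$.
The first term vanishes at $R_*$ with a nonzero derivative in $R$, so we can choose $R=R_*+O(\varepsilon)$ to make it equal to $-\kappa\eta_0$.
The whole expression then has a zero $\eta_1=\eta_0+O(\varepsilon)$, and equals $\kappa(\eta-\eta_1)+O(\varepsilon^3)$ when $\eta-\eta_1=O(\varepsilon)$.
This gives Eq.~\eqref{Dshell} with $\eta_1$ in place of $\eta_c$.

The inner angle variable of $T(\psi)$ is also $\psi+{\rm const}+O(\varepsilon)$.
The area enclosed by a level curve of $K_-$ grows at the rate $\pi/\omega_\theta=\pi/(\sqrt{27}M_+)+O(\varepsilon)$.
Since the cosine averages to zero,
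\[
A_+-A_-=\frac{\pi\kappa}{\sqrt{27}\,M_+}(\eta-\eta_1)+O(\varepsilon^{5/2}).
\]
There is thus a Maxwell point $\eta_c=\eta_1+O(\varepsilon^{3/2})$, and Eq.~\eqref{Dshell} follows.

It remains to show that $B_1$ and $B_2$ cannot vanish together.
They are linear in $(s_+,s_-)\ne(0,0)$, with a determinant proportional to
\[
(3+k)c_+-(1+3k)c_-=(k-1)\left[-2+\frac{(1+k)^2}Z+\frac{2Z^2(3k^2+4k+3)}{27k^2(1+k)^2}\right].
\]
The second term in the bracket exceeds $1$.
The third is at least $5/3$, because $3k^2+4k+3\ge10k$, $Z\ge3k$, and $Z\ge\frac34(1+k)^2$.
The determinant is therefore nonzero.
In the range~\eqref{width}, $D$ takes both signs and Theorem~\ref{th2} applies.
\end{proof}

The half-width $w$ is of first order in the spin, although the splitting is of second order.
The reason is that the two branches meet at an angle of order $\varepsilon$.
For example, with $k=2$ and $a_-=0$, Eqs.~\eqref{kappa}--\eqref{B2} give
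\[
w\simeq2.69\,|a_+|\left(1-\frac{\eta_0^2}{27M_+^2}\right).
\]

The same formulas give the shape of the comb.
Define $X=\kappa(\eta-\eta_c)/D_1$ and $Y=d/D_1$.
By Eq.~\eqref{jump}, a ray with $Y>0$ has
\[
(K_--K_-^c)/D_1=X-Y+\cos(2\psi-\psi_1)+O(\varepsilon^{1/2}),
\]
and it is captured on its first passage when this is negative.
For the Schwarzschild metric $\omega_\theta=\lambda=\sqrt{27}M$, so that $\nu=1+O(\varepsilon)$.
Lemma~\ref{lem}(a) then gives $\psi=-\ln Y+{\rm const}+o(1)$, with a constant that depends on $\varepsilon$.
The region captured on the first passage is therefore bounded by
\begin{equation}\label{shape}
X=Y-\cos(2\ln Y+\phi_\varepsilon)+o(1),
\end{equation}
uniformly on compact subsets of $Y>0$ as $\varepsilon\to0$.
The masses and spins enter only through the scales and the phase $\phi_\varepsilon$.

Without the cosine, Eq.~\eqref{shape} is the inner branch of the first-order theory, which meets the outer branch $Y=0$ in a cusp at $X=0$.
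With it, the inner branch oscillates across $-1<X<1$, and each tooth lies $e^\pi\simeq23$ times closer to $\Gamma$ than the one before.
Rays that are reflected repeatedly may add dark stripes between the teeth, but by Theorem~\ref{th2} they cannot fill the gaps.

\section{Further discussions and concluding remarks}\label{sec5}

We have found that one part of the picture of Ref.~\cite{Qian} is exact and another is fragile.
The Maxwell construction extends to any spin and to any layer satisfying (H2), once it is read as the equality of the areas $A_\pm$.
The cusp requires in addition that two closed curves in phase space coincide.
A Carter constant enforces this coincidence, but a generic perturbation breaks it.
Area preservation then forces the curves to cross, and the winding of the rays turns the crossing into a comb.

The results of Refs.~\cite{Wei,Cheng} are unaffected for separable metrics.
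As statements about the edge of the shadow, however, they presuppose a piecewise smooth curve.
Theorem~\ref{th3} shows that this fails for an open and dense set of nearby metrics.
Exotic matter is not needed for the failure, as Theorem~\ref{th4} demonstrates.

Some limitations should be noted.
In Theorem~\ref{th4}, the admissible size of the spin depends on the mass ratio, and we have not estimated it.
The theorem therefore makes no claim about the particular numerical parameters of Ref.~\cite{Qian}.
The matter is defined by the Einstein equations and obeys the energy condition, but we have not imposed an equation of state or examined its stability.
We have also not treated the fractured case, in which an FPO branch ends on the shell.

The comb has a depth of order $\varepsilon^2$, so that an image of finite resolution may still show a blunted cusp.
The cusps of black holes with Proca hair~\cite{CHR} were seen in numerical images of spacetimes with no known Carter constant.
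We expect them to resolve into combs under magnification, but have not proved this.
It could be tested by following the unstable manifold of the outer FPO at the value of $\eta$ where the two orbits have equal action.

\appendix

\section{The junction condition at second order and a smooth shell}\label{appA}

Junctions of slowly rotating spacetimes have been studied in Refs.~\cite{Cruz,Pereira}.
We derive here the case that we need.
Brackets denote the jump $[F]=F_+-F_-$, and the subscripts $\pm$ are omitted in formulas that hold on both sides.

In the Boyer-Lindquist coordinates of each Kerr metric, consider the surface
\begin{equation}\label{surface}
r=R\,(1+z(\vartheta)),\qquad \theta=\vartheta+\chi\sin\vartheta\cos\vartheta,\qquad \chi=-\tfrac12s(1+2\mu),
\end{equation}
with $z=O(\varepsilon^2)$.
The Kerr metric has $g_{\theta\theta}=r^2+a^2\cos^2\theta$, and up to $O(\varepsilon^3)$ it has $g_{\varphi\varphi}=(r^2+a^2+2Ma^2\sin^2\theta/r)\sin^2\theta$.
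Its squared lapse is a function of $r$ times $1+2Ma^2\cos^2\theta/r^3$, to the same accuracy.
The induced metric is therefore
\begin{equation}
-N^2dt_\pm^2+R^2(1+q)\left\{d\vartheta^2+\sin^2\vartheta\,(d\varphi_\pm-\omega\,dt_\pm)^2\right\}+O(\varepsilon^3),
\end{equation}
where $\omega=2Ma/R^3$ and
\begin{align}
q&=2z+s(1+2\mu)-s(1+4\mu)\cos^2\vartheta,\\
\ln N^2&={\rm const}+2\mu z/f+2\mu s\cos^2\vartheta .
\end{align}
The constant is $\ln f+O(\varepsilon^2)$.
We must make $q$ and the angular part of $\ln N^2$ continuous.
This is achieved by
\begin{equation}\label{z2}
z=\chi+z_2\cos^2\vartheta,\qquad 2z_2=f\left(\frac n\mu-2s\right),\qquad n=\frac{3[s]}{[1/\mu]} .
\end{equation}
Indeed, one then has $q=(n/\mu-2n-3s)\cos^2\vartheta$ and $\ln N^2={\rm const}+n\cos^2\vartheta$.
Since $[\mu/f]\ne0$, the functions $z_\pm$ are unique up to a common constant, which is a shift of $R$.
The constant in the lapse and the frequency $\omega$ are matched by $\sigma$ and $\Omega$, which gives Eq.~\eqref{sigOm}.
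The two induced metrics now agree up to $O(\varepsilon^3)$.

We remove this remainder and smooth the shell in one step.
In Gaussian normal coordinates about the surfaces~\eqref{surface}, the Kerr metrics read $dy^2+h^\pm(y)$.
Here $h^\pm$ are smooth metrics in the common coordinates $(t,\vartheta,\varphi)$, defined for $y$ in a fixed interval around zero.
Write
\[
h^+(y)-h^-(y)=e+y\,v(y),
\]
where $e$ is independent of $y$ and is $O(\varepsilon^3)$ together with its derivatives.
Israel's surface stress tensor~\cite{Israel} is given by $8\pi S_{ab}=-\frac12(v_{ab}-h_{ab}\,{\rm tr}\,v)$ at $y=0$.
At $\varepsilon=0$ it describes a static shell with the density and pressure
\[
\rho_s=-\frac{[\sqrt f\,]}{4\pi R},\qquad p_s=\frac1{8\pi R}\left[\frac{1-\mu}{\sqrt f}\right].
\]
By Eq.~\eqref{Rstar}, $\rho_s>0$ and $p_s/\rho_s=(k+1/k)/4$.
Thus $0<p_s<\rho_s$ precisely when $k<2+\sqrt3$.

Let $b(x)$ be a smooth even bump of unit integral, supported in $[-1,1]$, positive inside, and nondecreasing for $x\le0$.
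Let $\Phi''=b$ with $\Phi=0$ for $x\le-1$, so that $\Phi(x)-x=\Phi(-x)$.
Let $\Psi(x)$ rise smoothly from $0$ to $1$ within $|x|\le1/2$.
With $\delta=\varepsilon^{5/2}$, define the metric
\begin{equation}\label{smooth}
g=dy^2+h,\qquad h=h^-+\Psi(y/\delta)\,e+\delta\,\Phi(y/\delta)\,v(y).
\end{equation}
It is smooth and has the symmetries of Sec.~\ref{sec2}.
It equals the inner Kerr metric for $y\le-\delta$ and the outer one for $y\ge\delta$.
Global coordinates $(r,\theta)$ are obtained by interpolating between $(y,\vartheta)$ and the two Boyer-Lindquist systems.

Second derivatives in $y$ enter the Einstein tensor only through its tangential part, as $-\frac12(h''_{ab}-h_{ab}\,{\rm tr}\,h'')$.
For $-\delta\le y\le-\delta/2$, the metric differs from the vacuum metric $h^-$ by $\delta\Phi v$.
There $0\le\Phi\le\Phi'\le b$, by the monotonicity of $b$.
All terms of the Einstein tensor other than the one containing $\Phi''/\delta$ are therefore $O(b)$.
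The same holds for $\delta/2\le y\le\delta$, where the metric differs from $h^+$ by $\delta\,\Phi(-y/\delta)v$.
For $|y|\le\delta/2$, the function $b$ is bounded below, and the other terms are $O(1)+O(\varepsilon^3/\delta^2)=O(\varepsilon^{1/2}/\delta)$.
Hence, uniformly in the shell and in an orthonormal frame whose second axis is normal to it,
\begin{equation}
T_{\hat\mu\hat\nu}=\frac{b(y/\delta)}\delta\left\{{\rm diag}(\rho_s,0,p_s,p_s)+O(\varepsilon^{1/2})\right\}.
\end{equation}
The leading tensor satisfies the dominant energy condition strictly, which is an open property.
The metric~\eqref{smooth} therefore obeys the condition everywhere for small $\varepsilon$.

\section{The jump of the Carter constant}\label{appB}

Inside the shell we use $y$ as the time and write $p=p_\vartheta$.
The normal momentum $p_y=-(-h^{ab}p_ap_b)^{1/2}$ is bounded away from zero, because $\zeta>0$.
The equations for $(\vartheta,p)$ contain no $y$-derivative of $h$, so their right-hand sides are bounded uniformly in $\delta$.
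These variables thus change by $O(\delta)$ across the shell.
They also change by $O(\delta)$ if the Kerr geodesics are continued from $y=\pm\delta$ to $y=0$.
Up to $O(\delta)$, we may therefore evaluate both $K_+$ and $K_-$ on the surfaces~\eqref{surface}, at the same $(\vartheta,p)$.

The tangential momentum is $p=p_\theta\,d\theta/d\vartheta+p_r\,dr/d\vartheta$.
To second order this gives
\[
p_\theta=p\,(1-\chi\cos2\vartheta)+2Rz_2\,p_r\sin\vartheta\cos\vartheta .
\]
Put $\ell^2=p^2+\eta^2/\sin^2\vartheta$, which is the same on both sides.
Substitution in Eq.~\eqref{sep} yields
\begin{equation}\label{Kexp}
K=\ell^2-2aE\eta+a^2E^2\sin^2\vartheta-2\chi\left(\ell^2\cos^2\vartheta-p^2\sin^2\vartheta\right)+4Rz_2\,p_r\,p\sin\vartheta\cos\vartheta+O(\varepsilon^3).
\end{equation}
Introduce the inclination $\iota$ and the phase $\bar\psi$ by
\[
\cos\iota=\eta/\ell,\qquad \cos\vartheta=\sin\iota\,\sin\bar\psi,\qquad p\sin\vartheta=-\ell\sin\iota\,\cos\bar\psi .
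\]
At $\varepsilon=0$, $\bar\psi$ is the angle along the orbital plane.
It thus differs from the phase $\psi$ at $r_2$ by a constant, up to $O(\varepsilon)$.

In the second-order terms of Eq.~\eqref{Kexp} we may use the relations for a critical ray of the static shell,
\[
\ell^2=27M^2E^2=27M_+^2,\qquad a^2E^2=\frac{s\,\ell^2}{27\mu^2},\qquad Rp_r=-\frac{\ell\tan\zeta}{\sqrt f},\qquad \sqrt f=\frac{\cos\zeta}{\sqrt{27}\,\mu}.
\]
With $\chi$ and $z_2$ from Eqs.~\eqref{surface} and~\eqref{z2}, and $c$ from Eq.~\eqref{B1}, we obtain
\begin{align}
K={}&\ell^2-2aE\eta+a^2E^2\left(1-\tfrac12\sin^2\iota\right)\nonumber\\
&+\ell^2\sin^2\iota\left\{-s\,c\cos2\bar\psi+\frac{\sin\zeta}{\sqrt{27}}\left(\frac n{\mu^2}-\frac{2s}\mu\right)\sin2\bar\psi\right\}+O(\varepsilon^3).
\end{align}
Finally, $[sc]=B_1$, and
\[
\left[\frac n{\mu^2}-\frac{2s}\mu\right]=3[s]\left(\frac1{\mu_+}+\frac1{\mu_-}\right)-2\left[\frac s\mu\right]=\frac{(1+3k)s_+-(3+k)s_-}{\mu_+}.
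\]
Subtracting the two sides, and using $\ell^2\sin^2\iota=27M_+^2-\eta^2+O(\varepsilon)$, gives Eq.~\eqref{jump} with $G_2=-\frac12[a^2E^2]\,(1+\eta^2/(27M_+^2))$.

\end{document}
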